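\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Hankel forms and log-concave weights]{Hankel forms and weak factorization on Bergman spaces of convex domains induced by log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nehari's theorem is proved for the Bergman space induced by an arbitrary log-concave weight $\om$ on an arbitrary convex domain in $\C^n$, with a constant depending only on $n$. More generally, let $1<p_1,p_2<\infty$ and $q^{-1}=p_1^{-1}+p_2^{-1}\le1$. The weak factorization $A^q_\om=A^{p_1}_\om\odot A^{p_2}_\om$ is shown to hold for all such weights in all dimensions if and only if $q=1$ or $\max\{p_1,p_2\}\le4$. On this range the pairs of log-concave weights admitting a two-weight factorization are characterized, and for these pairs the bounded, compact and Schatten class Hankel forms are described. The main new tool is a Hardy inequality attached to a convex function on $\C^n$.
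\end{abstract}

\maketitle

\section{Introduction and main results}

A weight $\om$ on a domain $\Omega\subset\C^n$ and a symbol $b$ give rise to the Hankel form
$$
(g,h)\mapsto\int_\Omega g(z)h(z)b(z)\om(z)\,dV(z)
$$
on holomorphic functions. If $b$ is bounded, then the form is bounded on the Bergman space $A^2_\om$. One says that Nehari's theorem \cite{Ne} holds if every bounded Hankel form has a bounded symbol. This follows by duality from the weak factorization $A^1_\om=A^2_\om\odot A^2_\om$. Our purpose is to establish this factorization, and to find the exponents to which it extends, assuming only that $\Omega$ is convex and $\log\om$ is concave.

Three features of the results should be noted. First, no symmetry, smoothness, finite type or doubling condition is imposed, and the constants depend neither on the domain nor on the weight. Second, no information on the Bergman kernel or the Bergman projection is used. Third, the factorization of $A^q_\om$ with $q>1$ has a critical exponent, which does not appear in the disc or the ball. We determine its dimension-free value.

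Functions in the standard Bergman spaces of the disc factor into a single product by a theorem of Horowitz \cite{Ho}. In several variables, weak factorization with $q\le1$ goes back to Coifman, Rochberg and Weiss \cite{CRW} for the ball and to Coifman and Rochberg \cite{CR} for symmetric domains. Janson, Peetre and Rochberg \cite{JPR} set up a general theory of Hankel forms on weighted Bergman spaces in $\C^n$. They proved analogues of the theorems of Nehari, Hartman and Peller under hypotheses which essentially force homogeneity. Cascante, F\`abrega and Pascuas \cite{CFP} treated weights of the type $e^{-|z|^{2\ell}}$, and Hardy spaces of smooth convex domains of finite type were studied in \cite{BPS}. The range $q>1$ was reached by Pau and Zhao \cite{PZ} on the ball. Their theorem was carried over to pairs of radial doubling weights on the disc by Duan, R\"atty\"a, Wang and Wu \cite{DRWW}, who point to higher dimensions as a direction for further study. Nana and Sehba \cite{NS} obtained it on tubes over symmetric cones, provided suitable Bergman projections are bounded. The proofs of these weak factorizations rest on formulas or sharp estimates for reproducing kernels, which are not available for general convex domains.

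We now fix the notation. Throughout, $\Omega\subset\C^n$ is a convex domain, possibly unbounded, and $dV$ and $|\cdot|$ denote Lebesgue measure. A weight $\om:\Omega\to(0,\infty)$ is log-concave if $-\log\om$ is convex. Examples are $1$, $\delta^\alpha$ and $\exp(-\delta^{-\alpha})$, where $\delta$ is the distance to $\partial\Omega$ and $\alpha>0$, and $\exp(-|z|^\alpha)$ with $\alpha\ge1$. The space $A^p_\om$ consists of the holomorphic functions in $L^p_\om=L^p(\Omega,\om\,dV)$. We always assume
$$
1<p_1,p_2<\infty,\qquad \frac1q=\frac1{p_1}+\frac1{p_2}\le1,
$$
and $q'$ is the conjugate exponent of $q$. For log-concave weights $\om$ and $\nu$ we write
$$
\om=e^{-p_1\phi},\qquad \nu=e^{-p_2\psi},\qquad u=\phi+\psi,\qquad \eta=e^{-qu},
$$
so that $\eta^{1/q}=\om^{1/p_1}\nu^{1/p_2}$. The weak product $A^{p_1}_\om\odot A^{p_2}_\nu$ is the Banach space of sums $\sum_kg_kh_k$ such that $\sum_k\|g_k\|_{A^{p_1}_\om}\|h_k\|_{A^{p_2}_\nu}<\infty$, normed by the infimum of the latter sum. It embeds contractively into $A^q_\eta$. A bounded Hankel form is a form $H_\Lambda(g,h)=\Lambda(gh)$ with $\Lambda\in(A^{p_1}_\om\odot A^{p_2}_\nu)^\star$, and $\|H_\Lambda\|=\|\Lambda\|$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

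The main result reads as follows.

\begin{theorem}\label{T1}
The identity $A^q_\om=A^{p_1}_\om\odot A^{p_2}_\om$ holds for every log-concave weight on every convex domain in every dimension if and only if
\begin{equation}\label{range}
q=1\qquad\text{or}\qquad\max\{p_1,p_2\}\le4.
\end{equation}
In this case the two norms are comparable, with constants depending only on $n$, $p_1$ and $p_2$. If $n\ge2$, $q>1$ and $\max\{p_1,p_2\}>\frac{4n}{n-1}$, then the identity fails for $\om(z)=e^{-|\operatorname{Im}z|}$ on $\C^n$.
\end{theorem}

In particular, $A^1=A^2\odot A^2$ and $A^2=A^4\odot A^4$ on every convex domain. Some hypothesis on the domain is needed: on the punctured disc $1/z$ belongs to $A^1$ but not to $A^2\odot A^2$.

To treat two weights, extend convex functions by $+\infty$ outside $\Omega$, and for $\z\in\Omega$ put
\begin{align*}
M_\phi(\z)&=\{v\in\C^n:\phi(\z+v)+\phi(\z-v)-2\phi(\z)<1\},\\
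E_\phi(\z)&=\{v\in\C^n:\lambda v\in M_\phi(\z)\text{ for all }\lambda\in\C,\ |\lambda|\le1\}.
\end{align*}
Both are open convex neighborhoods of the origin. If $\phi=0$, then $\z+M_\phi(\z)$ is the Macbeath region $\Omega\cap(2\z-\Omega)$, and $\z+E_\phi(\z)$ is the union of the closed affine discs in $\Omega$ centered at $\z$. The next theorem says that the two-weight factorization can be tested on the point evaluations $\delta_\z$.

\begin{theorem}\label{T2}
Assume \eqref{range}, and let $\om$ and $\nu$ be log-concave weights such that $A^q_\eta\ne\{0\}$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $A^q_\eta=A^{p_1}_\om\odot A^{p_2}_\nu$;
\item[(ii)] $\|\delta_\z\|_{(A^q_\eta)^\star}\lesssim\|\delta_\z\|_{(A^{p_1}_\om)^\star}\|\delta_\z\|_{(A^{p_2}_\nu)^\star}$ for $\z\in\Omega$;
\item[(iii)] there is a constant $C_0$ such that
\begin{equation}\label{comp}
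C_0^{-1}E_\phi(\z)\subset E_\psi(\z)\subset C_0E_\phi(\z),\quad\z\in\Omega.
\end{equation}
\end{itemize}
\end{theorem}

Under \eqref{comp} we construct entire functions $k_\z$ directly from $\phi$ and $\psi$, see \eqref{kernel}. They attach to each Hankel form the continuous symbol
$$
b_\Lambda(\z)=e^{u(\z)}\Lambda(k_\z),\quad\z\in\Omega.
$$
It takes the place of the weighted derivative of the analytic symbol in the classical criteria.

\begin{theorem}\label{T3}
Assume \eqref{range} and \eqref{comp}, and let $A^q_\eta\ne\{0\}$. Then the bounded Hankel forms on $A^{p_1}_\om\times A^{p_2}_\nu$ are precisely the forms
\begin{equation}\label{symbol}
(g,h)\mapsto\int_\Omega gh\,b\,e^{-u}\,dV,\qquad b\in L^{q'}(\Omega).
\end{equation}
Moreover, $H_\Lambda$ is obtained with $b=b_\Lambda$, and $\|H_\Lambda\|\asymp\|b_\Lambda\|_{L^{q'}(\Omega)}$ with constants depending only on $n,p_1,p_2$ and $C_0$.
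\end{theorem}

Let us translate this to the small Hankel operator $h_f(g)=P_\om(f\overline g)$, where $f\in A^2_\om$, $g\in H^\infty$ and $P_\om$ is the Bergman projection. Suppose that $\Omega$ is bounded and contains the origin. Then $\om(z)\le e^{C(1-r)}\om(rz)$ by convexity, so the dilations $g_r(z)=g(rz)$ converge to $g$ in $A^2_\om$ as $r\to1^-$, with uniformly bounded norms. Hence, if $h_f$ is bounded, then $\Lambda(F)=\lim_{r\to1^-}\langle F_r,f\rangle_{A^2_\om}$ defines a bounded functional on $A^2_\om\odot A^2_\om$. Theorem~\ref{T3} therefore shows that $h_f$ is bounded on $A^2_\om$ if and only if $f\in P_\om(L^\infty)$.

The last result contains the theorems of Hartman and Peller in this setting. Here $H_\Lambda$ is viewed as an operator from $A^2_\om$ to $(A^2_\nu)^\star$.

\begin{theorem}\label{T4}
Let $p_1=p_2=2$, $A^1_\eta\ne\{0\}$ and $1\le s<\infty$, and assume \eqref{comp}. Then $H_\Lambda$ is compact if and only if $b_\Lambda\in C_0(\Omega)$, and its Schatten norm satisfies
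$$
\|H_\Lambda\|_{S_s}^s\asymp\int_\Omega|b_\Lambda(\z)|^s\,\frac{dV(\z)}{|E_\phi(\z)|}.
$$
\end{theorem}

The proofs have two ingredients. The first is a reproducing formula of Berndtsson--Andersson type \cite{BA}. We choose its exponential weight at random, and the averaging produces both decay and a splitting of the kernel into products. This alone settles the case $q=1$. For $q>1$ we use random signs in the manner of Luecking \cite{Lu} and Pau and Zhao \cite{PZ}. That requires an $L^2$ bound for a positive integral operator, which is the second and main ingredient, Proposition~\ref{hardy}. The closest earlier result we know is the $L^2$ boundedness of the Hilbert operator of a real convex set, proved by Bampouras \cite{Ba} with the Fourier transform. That operator is normalized by Macbeath regions. Our difficulty is that $E_\phi(\z)$ may be arbitrarily small compared with $M_\phi(\z)$. We overcome it by an induction on scales in which this discrepancy is paid for only once.

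One question remains. For a fixed $n\ge2$ and $q>1$ we do not determine the threshold for $\max\{p_1,p_2\}$. Theorem~\ref{T1} places it between $4$ and $\frac{4n}{n-1}$.

\section{A Hardy inequality for convex functions}

In this section all constants depend only on $n$. We put $d=2n$, $\xi\cdot z=\sum_k\xi_kz_k$ and $\langle\xi,z\rangle=\operatorname{Re}\xi\cdot z$. For a symmetric convex set $B$, its gauge is $\|\cdot\|_B$ and its polar is $B^\circ$. Let $\phi$ be convex on $\Omega$, and write $M=M_\phi$ and $E=E_\phi$. Fix a Borel choice of subgradients $\xi_y$, and define
\begin{align*}
D(x,y)&=\phi(x)-\phi(y)-\langle\xi_y,x-y\rangle\ge0,\\
\Xi_t(y)&=\{\xi:\phi(x)\ge\phi(y)+\langle\xi,x-y\rangle-t\text{ for all }x\}.
\end{align*}
The set $\Xi_t(y)$ is compact and convex, and $D(\cdot,y)<1$ on $y+M(y)$. Note also that $M(x)\subset cM(y)$ implies $E(x)\subset cE(y)$.

\begin{lemma}\label{cells}
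Let $x,y,\z\in\Omega$.
\begin{itemize}
\item[(a)] If $\xi\in\Xi_t(y)$, then $\xi-\xi_y\in(1+t)M(y)^\circ$.
\item[(b)] If $v\notin M(y)$, then $|\langle\xi-\xi_y,v\rangle|=\frac12$ for some $\xi\in\Xi_1(y)$.
\item[(c)] If $B=-B$, $t\ge1$ and $D(\cdot,\z)\le t$ on $y+B$, then $B\subset3tM(y)$.
\item[(d)] If $x\in y+\frac18M(y)$, then $\frac14M(y)\subset M(x)\subset4M(y)$ and $\Xi_1(y)\subset\Xi_3(x)$.
\item[(e)] $D(x,y)\le D(x,\z)+(1+D(y,\z))\|x-y\|_{M(y)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), test the definition of $\Xi_t(y)$ at $y\pm v$ with $v\in M(y)$. In (b) we may assume $D(y+v,y)\ge\frac12$. Then $D(y+sv,y)\ge(s-1)/2$ for all real $s$. By the Hahn--Banach theorem this affine minorant extends from the line to an affine minorant of $D(\cdot,y)$, and its slope serves as $\xi-\xi_y$.

The second difference defining $M(y)$ is convex in $v$, vanishes at $v=0$, and is unchanged when $\phi$ is replaced by $D(\cdot,\z)$. This gives (c). If $x\in y+\frac12M(y)$, then the second difference at $x$ is less than $2$ on $\frac12M(y)$, so $\frac14M(y)\subset M(x)$. If $x\in y+\frac18M(y)$, it follows that $y\in x+\frac12M(x)$, and the roles can be reversed. The last inclusion in (d) follows from (a) and $D(x,y)<1$. Finally, $\xi_\z\in\Xi_{D(y,\z)}(y)$ and
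$$
D(x,y)=D(x,\z)-D(y,\z)+\langle\xi_\z-\xi_y,x-y\rangle,
$$
so (a) gives (e).
\end{proof}

By (d), either all the sets $E(\z)$ are bounded or none is. In the first case define
$$
\Gamma^\phi_N(z,\z)=\big(1+D(z,\z)+\|z-\z\|_{E(\z)}\big)^{-N}.
$$
By (d) and (e), $\Gamma^\phi_N(z,\z')\asymp\Gamma^\phi_N(z,\z)$ for $\z'\in\z+\frac18E(\z)$ and each fixed $N$.

\begin{proposition}\label{hardy}
There is an $N=N(n)$ such that, whenever the sets $E(\z)$ are bounded, the operator
$$
Sf(z)=\int_\Omega\Gamma^\phi_N(z,\z)f(\z)\,\frac{dV(\z)}{|E(\z)|}
$$
has norm at most $C(n)$ on $L^s(\Omega)$ for all $1\le s\le2$.
\end{proposition}

We need two lemmas. The first is a real version of the inequality, with a gain when the two points live on different scales. It is proved by integrating one coordinate at a time, as in the construction of Knothe's map.

\begin{lemma}\label{real}
Let $\Phi$ be the sum of a convex function on $\Omega$ and a positive definite quadratic form, and let $t\ge1$ and $K>0$. Let $G(y)$ be the set of those $x\in\Omega$ for which
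$$
D_\Phi(x,y)\le t,\qquad x-y\in tM_\Phi(y),\qquad M_\Phi(y)\not\subset KM_\Phi(x).
$$
Then $f\mapsto|M_\Phi(y)|^{-1}\int_{G(y)}f\,dV$ has norm at most $Ct^CK^{-1/4}$ on $L^2(\Omega)$.
\end{lemma}

\begin{proof}
In this proof $D$, $M$ and $\Xi_t$ refer to $\Phi$, and we use real coordinates in which $\langle\xi,x\rangle=\sum_{j=1}^d\xi_jx_j$. The Legendre transform $\Phi^*$ is finite. Put
$$
\Delta(x,\xi)=\Phi(x)+\Phi^*(\xi)-\langle\xi,x\rangle\ge0,\qquad I=\{(x,\xi):\Delta(x,\xi)<\sigma\},\quad\sigma=5t.
$$
The sections $I^\xi=\{x:(x,\xi)\in I\}$ and $I_x=\{\xi:(x,\xi)\in I\}$ are open, bounded and convex. If $x'\in I^\xi$ and $\xi'\in I_x$, then
\begin{equation}\label{mono}
\langle\xi'-\xi,x'-x\rangle=\Delta(x',\xi)+\Delta(x,\xi')-\Delta(x,\xi)-\Delta(x',\xi')\le2\sigma.
\end{equation}
For $(x,\xi)\in I$, let $a_j\le A_j$ and $b_j\le B_j$ be the distances from $0$ to the endpoints of the intervals
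$$
\{x_j'-x_j:x'\in I^\xi,\ x_i'=x_i\text{ for }i<j\}\quad\text{and}\quad
\{\xi_j'-\xi_j:\xi'\in I_x,\ \xi_i'=\xi_i\text{ for }i>j\},
$$
respectively. Let $a,A,b,B$ be the products of these numbers over $j$. For such $x'$ and $\xi'$ only the $j$th term of the pairing in \eqref{mono} survives. Hence $a_jB_j\le2\sigma$ and $A_jb_j\le2\sigma$, and therefore
$$
(A/a)^{\frac14}=(Ab)^{\frac38}(aB)^{\frac18}\,(a^3A)^{-\frac18}(b^3B)^{-\frac18}\le(2\sigma)^{n}(a^3A)^{-\frac18}(b^3B)^{-\frac18}.
$$
For fixed $\xi$, the numbers $a_j$ and $A_j$ are the distances from $x_j$ to the endpoints of an interval determined by $x_1,\dots,x_{j-1}$. Integrating in the order $x_d,\dots,x_1$ gives $\int_{I^\xi}(a^3A)^{-1/4}dx\le8^d$. In the opposite order, $\int_{I_x}(b^3B)^{-1/4}d\xi\le8^d$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{laplace}
\|\mathcal Lf\|_{L^2}\lesssim t^n\|f\|_{L^2},\qquad\text{where}\quad\mathcal Lf(\xi)=\int_{I^\xi}f(x)(A/a)^{\frac14}\,dx.
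\end{equation}

We next show that $A/a$ controls the asymmetry of $Q=I^\xi-x$. Let $Q_j$ be the closure of $Q\cap\{v_i=0,\ i<j\}$, and let $\kappa_j$ be the least number with $-Q_j\subset\kappa_jQ_j$, where $\kappa_{d+1}=0$. For $v\in Q_j$ there are $v'\in Q_j$ and $0\le s\le A_j/a_j$ such that $v_j+sv_j'=0$. Then $v+sv'\in(1+s)Q_{j+1}$, and so
$$
-v=sv'-(v+sv')\in\big(s+(1+s)\kappa_{j+1}\big)Q_j.
$$
Thus $1+\kappa_j\le(1+A_j/a_j)(1+\kappa_{j+1})$, and $1+\kappa_1\le2^dA/a$. The second difference of $\Phi$ at $x$ is less than $2\sigma$ on $Q\cap(-Q)$. Consequently
$$
Q-Q\subset(1+\kappa_1)\big(Q\cap(-Q)\big)\subset2^{d+1}\sigma(A/a)M(x).
$$
Now let $\xi\in\Xi_1(y)$, that is, $\Delta(y,\xi)\le1$. By Lemma~\ref{cells}(a), $I^\xi$ contains both $G(y)$ and $y+M(y)$. For $x\in G(y)$ we get $M(y)\subset Q-Q$, and hence $A/a\gtrsim K/t$. So for $f\ge0$,
\begin{equation}\label{gain}
\int_{G(y)}f\,dV\lesssim(t/K)^{\frac14}\mathcal Lf(\xi),\qquad\xi\in\Xi_1(y).
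\end{equation}

It remains to pass from $y$ to $\xi$. By Lemma~\ref{cells}(b), $\Xi_1(y)-\Xi_1(y)\supset\frac12M(y)^\circ$. John's theorem then shows that, for a small $c>0$, the set
$$
\Xi'(y)=\{\xi:\xi+cM(y)^\circ\subset\Xi_1(y)\}
$$
has measure $\gtrsim|M(y)^\circ|\asymp|M(y)|^{-1}$. If $\xi\in\Xi'(y)$, then $\Delta(x,\xi)\ge c\|x-y\|_{M(y)}-1$ for all $x$. Hence the set $Z_\xi=\{x:\Delta(x,\xi)\le2\}$ contains $y$ in its interior and satisfies $|Z_\xi|\lesssim|M(y)|$. It follows that
$$
\int_{\{y:\,\xi\in\Xi'(y)\}}\frac{dy}{|M(y)|^2|\Xi'(y)|}\lesssim\int_{Z_\xi}\frac{dy}{|Z_\xi|}=1.
$$
To finish, square \eqref{gain}, average over $\xi\in\Xi'(y)$, divide by $|M(y)|^2$, integrate in $y$ and apply \eqref{laplace}.
\end{proof}

Two norms are called $R$-equivalent if each is at most $R$ times the other. The second lemma expresses that the space of norms has finite Nagata dimension, compare \cite{LS}. We include a direct proof.

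\begin{lemma}\label{shapes}
For each $R\ge2$ the complex norms on $\C^n$ can be divided into countably many Borel classes with the following properties. All norms in one class are $R^C$-equivalent to one Hermitian norm, and the norms which are $R$-equivalent to a given norm meet at most $C$ classes.
\end{lemma}

\begin{proof}
By John's theorem, after replacing $R$ by a power, it suffices to classify the Hermitian norms. Write such a norm as $|TUz|$, where $T$ is positive and diagonal and $U$ is upper triangular and unipotent. Let $T_0$ be obtained by rounding the $j$th entry of $T$ down to an integer power of $R$ and multiplying it by $R^{3j}$. There is a unique factorization $T_0UT_0^{-1}=W\gamma$ into upper unipotent matrices such that $\gamma$ has entries in $\mathbb Z+i\mathbb Z$ and $W$ has off-diagonal entries in $[0,1)+i[0,1)$. We label the norm by $(T_0,\gamma)$. Since $TU=TT_0^{-1}W\gamma T_0$, it is $R^C$-equivalent to $|\gamma T_0z|$.

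If the norms given by $(T,U)$ and $(T',U')$ are $R^2$-equivalent, then $TUU'^{-1}T'^{-1}$ and its inverse have entries of modulus at most $R^2$. The diagonal entries show that there are at most $C$ possibilities for $T_0'$. If $T_0'=T_0$, then the entries of $T_0UU'^{-1}T_0^{-1}$ above the diagonal have modulus at most $1$. Hence $\gamma\gamma'^{-1}$ has bounded entries, which leaves at most $C$ possibilities for $\gamma'$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{hardy}}. For $t\ge2$ let
$$
\mathcal C_t(\z)=\{z:D(z,\z)\le t,\ \|z-\z\|_{E(\z)}\le t\},\qquad T_tf(\z)=\frac1{|E(\z)|}\int_{\mathcal C_t(\z)}f\,dV.
$$
The adjoint of $S$ is dominated by $\sum_{k\ge1}2^{-(k-1)N}T_{2^k}$, and $T_t$ has norm at most $t^d$ on $L^\infty$. By duality and interpolation it suffices to prove that $\|T_t\|\le t^C$ on $L^2$.

Let $\tau=t^{C_1}\ge32$, where $C_1$ is the constant required in Step 1, and let $K\ge\tau$ be chosen at the end. Apply Lemma~\ref{shapes} with $R=K^2$ to the norms $\|\cdot\|_{E(y)}$. It divides $\Omega$ into classes, and for each class there is a Hermitian ball $B_0$ such that
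$$
K^{-C_2}B_0\subset E(y)\subset K^{C_2}B_0
$$
for all $y$ in the class. Put $\Theta=K^{2C_2+2}$, and for $L\ge\Theta$ let
$$
M_L(y)=M(y)\cap LE(y).
$$
We call $y$ \emph{$L$-regular} if
$$
M_L(y)\subset\Theta^{-1}\big(M(y)+LE(y)\big).
$$
Let $U_Lf(y)$ be $|M_L(y)|^{-1}$ times the integral of $f$ over the points $x$ satisfying
\begin{equation}\label{step}
D(x,y)\le\tau,\quad x-y\in\tau M_L(y),\quad M(x)\subset\tau M(y),\quad M(y)\subset\tau KM(x).
\end{equation}
Define $U_L'$ in the same way, with the additional requirements that $y$ be $L$-regular and
\begin{equation}\label{drop}
E(y)\not\subset(K/\tau)E(x).
\end{equation}
The constants below are independent of $K$ and $L$.

\smallskip
\emph{Step 1: chains.} Let $z\in\mathcal C_t(\z)$, $w=\z-z$ and $\z_s=z+sw$ for $0\le s\le1$. The convex set $\{D(\cdot,\z)\le3t\}$ contains $\z+w/(2t)$ and all the sets $\z_s+M(\z_s)$. Let $0\le r<s\le1$. Then $\z_r$ is a convex combination of $z$ and $\z_s$ in which $\z_s$ has weight $r/s$. Also $\z_s$ is a convex combination of $\z+w/(2t)$ and $\z_r$ in which $\z_r$ has weight at least $1/(3t)$. Lemma~\ref{cells}(c) gives
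\begin{equation}\label{segment}
(r/s)M(\z_s)\subset9tM(\z_r),\qquad M(\z_r)\subset27t^2M(\z_s).
\end{equation}
Put $x_i=\z_{K^{-i}}$. The first inclusion with $s=1$ shows that $\|K^{-i}w\|_{E(x_i)}\le9t^2$. Let $m\ge1$ be the least integer such that $\|K^{-m}w\|_{E(x_m)}<\frac18$. It exists because $x_i\to z\in\Omega$. Note that $z\in x_m+\frac18M_L(x_m)$.

Take any points $y_i\in x_i+\frac18M_L(x_i)$, $0\le i\le m$. By \eqref{segment} and Lemma~\ref{cells}(d),(e), each pair $(x,y)=(y_{i+1},y_i)$ satisfies \eqref{step}, provided $C_1$ is large enough. If $i+1<m$, then $\|K^{-i}w\|_{E(x_{i+1})}\ge K/8$, so the pair satisfies \eqref{drop} as well.

\smallskip
\emph{Step 2: a general link.} The inclusions in \eqref{step} pass to $E$ and to $M_L$. Hence \eqref{step} implies $y\in x+\tau^2KM_L(x)$ and $|M_L(y)|\ge\tau^{-d}|M_L(x)|$. Schur's test yields
\begin{equation}\label{crude}
\|U_L\|\le\tau^{2d}K^n.
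\end{equation}

\smallskip
\emph{Step 3: a regular link.} We claim that
\begin{equation}\label{fine}
\|U'_L\|\le\tau^CK^{-\frac14}.
\end{equation}
By \eqref{step} and Lemma~\ref{shapes}, each $x$ is linked to points $y$ from at most $C$ classes. So we may restrict $y$ to one class. With $B=LK^{-C_2}B_0$ we then have
$$
E(y)\subset B\subset LE(y),\qquad\tau\Theta^{-1}LE(y)\subset B.
$$
Let $\Phi=\phi+\|\cdot\|_B^2$. At every point $M_\Phi\subset M\cap B\subset3M_\Phi$. With the natural choice of subgradients, $D_\Phi(x,y)=D(x,y)+\|x-y\|_B^2$.

Suppose that $(x,y)$ satisfies \eqref{step} and \eqref{drop} and that $y$ is $L$-regular. Then $x-y=v'+v''$ with $v'\in\frac1{32}M(y)$ and $v''\in B$. Since $x-y\in\tau M_L(y)$, we also have $v'\in(\tau+1)LE(y)$ and $v''\in(\tau+1)M(y)$. Consider any point
\begin{equation}\label{yprime}
y'\in y+v'+\tfrac1{32}\big(M(y)\cap B\big).
\end{equation}
It satisfies
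$$
y'-y\in Y(y):=\tfrac18M(y)\cap2\tau LE(y),\qquad x-y'\in2\tau M(y)\cap2B.
$$
By Lemma~\ref{cells}(d), $\frac14M_\Phi(y')\subset M(y)\cap B\subset12M_\Phi(y')$. Thus $x-y'\in24\tau M_\Phi(y')$, and Lemma~\ref{cells}(e) gives $D_\Phi(x,y')\le17\tau+4\le24\tau$. Moreover,
$$
M_\Phi(y')\not\subset\frac K{12\tau}M_\Phi(x).
$$
Indeed, otherwise $E(y)\subset M(y)\cap B\subset(K/\tau)M(x)$, which contradicts \eqref{drop} because $E(y)$ is balanced.

Let $\mathcal T$ be the operator of Lemma~\ref{real} with the parameters $24\tau$ and $K/(12\tau)$, and let $\mathcal Ag(y)=|M_L(y)|^{-1}\int_{y+Y(y)}g\,dV$. We have shown that the kernel of $\mathcal T$ at $(y',x)$ is $\gtrsim|M(y)\cap B|^{-1}$ for all $y'$ in \eqref{yprime}. Hence the kernel of $\mathcal{AT}$ at $(y,x)$ is $\gtrsim|M_L(y)|^{-1}$. Lemma~\ref{cells}(d) and Schur's test give $\|\mathcal A\|\le\tau^C$, and \eqref{fine} follows from Lemma~\ref{real}.

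\smallskip
\emph{Step 4: the choice of $L$.} Let $J=8d(n+1)$, and restrict $L$ to the values $\Theta^{4k}$, $1\le k\le J$. Fix $x\in\Omega$. By John's theorem there are real coordinates in which
$$
\|v\|_{E(x)}^2\asymp\sum_jv_j^2,\qquad\|v\|_{M(x)}^2\asymp\sum_jv_j^2/r_j^2,\qquad 0<r_j\le\infty.
$$
Suppose that no $r_j$ lies in $[L\Theta^{-2},L\Theta^2)$. Split $v\in4M_L(x)$ into the coordinates with large $r_j$ and those with small $r_j$. The first part lies in $C\Theta^{-2}M(x)$ and the second in $C\Theta^{-2}LE(x)$. So if $K\ge C$, then every $y\in x+\frac18M(x)$ is $L$-regular. The $J$ intervals are disjoint, so this conclusion fails for at most $d$ values of $L$.

Now let $z\in\mathcal C_t(\z)$, and take its chain $x_0,\dots,x_m$. By averaging, there is an $L$ for which the conclusion fails for at most $dm/J$ of the points $x_0,\dots,x_{m-1}$. Put $V_i=U_L$ for these indices and for $i=m-1$, and $V_i=U_L'$ otherwise. Apply Step 1 with $y_0=\z$ and $y_m=z$, and integrate over $y_1,\dots,y_{m-1}$. This shows that the kernel of $V_0\cdots V_{m-1}$ at $(\z,z)$ is at least
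$$
32^{-dm}|M_L(\z)|^{-1}\ge32^{-dm}L^{-d}|E(\z)|^{-1}.
$$
Therefore $T_t$ is dominated by the sum of $32^{dm}L^dV_0\cdots V_{m-1}$ over all $L$, all $m$, and all words with at most $dm/J+1$ factors $U_L$. By \eqref{crude} and \eqref{fine},
$$
\|T_t\|\le J\Theta^{4Jd}\sum_{m\ge1}\big(\tau^CK^{-\frac14}\big)^mK^{(n+1)(\frac{dm}J+1)}=J\Theta^{4Jd}K^{n+1}\sum_{m\ge1}\big(\tau^CK^{-\frac18}\big)^m.
$$
Choosing $K$ to be a sufficiently large fixed power of $t$, we obtain $\|T_t\|\le t^C$. \hfill$\Box$

\section{A reproducing formula}

From now on constants may also depend on $p_1$, $p_2$ and $C_0$. The sub-mean value property of $|f(z)e^{-\xi_\z\cdot z}|^p$ on the balanced set $\z+E_\phi(\z)$ gives
\begin{equation}\label{mean}
|f(\z)|e^{-\phi(\z)}\le e\,|E_\phi(\z)|^{-\frac1p}\|fe^{-\phi}\|_{L^p}
\end{equation}
for holomorphic $f$. In particular, the Bergman space is trivial if the sets $E_\phi(\z)$ are unbounded. Convexity of the second difference also gives
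\begin{equation}\label{sum}
\tfrac12(E_\phi\cap E_\psi)\subset E_u\subset E_\phi\cap E_\psi.
\end{equation}

Assume \eqref{comp} and that these sets are bounded. Write $E(\z)=E_\phi(\z)\cap E_\psi(\z)$ and $|v|_\z=\|v\|_{E(\z)}$. By Lemma~\ref{cells}(d) this is a slowly varying metric, so the standard covering argument \cite[Section~1.4]{Hor} applies. It gives points $a_j$ such that the sets $U_j=a_j+\frac18E(a_j)$ form a locally finite cover of $\Omega$ with bounded overlap. It also gives $0\le\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j=1$ and $|d\chi_j(\z)v|\lesssim|v|_\z$.

For each $j$ choose vectors $v_{j1},\dots,v_{jn}$ in the set $\Xi_1(a_j)-\xi_{a_j}$ associated with $\phi$ so that their complex determinant has maximal modulus. By Cramer's rule every vector of this set is a combination of them with coefficients of modulus at most $1$. Lemma~\ref{cells}(a),(b) therefore gives
\begin{equation}\label{basis}
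\max_k|v_{jk}\cdot w|\asymp|w|_{a_j},\quad w\in\C^n.
\end{equation}
Let $t_{jk}$ be independent random variables with a fixed density in $C^\infty_c(0,1)$, and set
$$
X(\z)=\sum_j\chi_j(\z)\Big(\xi_{a_j}+\frac1n\sum_{k=1}^nt_{jk}v_{jk}\Big).
$$
Then $X(\z)\in\Xi_3(\z)$ by Lemma~\ref{cells}(d). Construct $Y(\z)$ from $\psi$ in the same way, with new independent variables. Put $Q=X+Y$, write $\db Q$ for the matrix $(\partial Q_k/\partial\overline\z_l)$, and define
\begin{equation}\label{kernel}
k_\z(z)=\pi^{-n}\,\E\Big[e^{Q(\z)\cdot(z-\z)}\det\db Q(\z)\Big],\qquad Pf(z)=\int_\Omega f(\z)k_\z(z)\,dV(\z).
\end{equation}

\begin{lemma}\label{split}
For each $\z\in\Omega$, the function $e^{u(\z)}|E(\z)|k_\z$ is a sum of at most $C$ products $gh$ of entire functions such that, for each fixed $N$,
\begin{equation}\label{decay}
|g|e^{-\phi}\lesssim\Gamma^\phi_N(\cdot,\z),\qquad|h|e^{-\psi}\lesssim\Gamma^\psi_N(\cdot,\z)\qquad\text{on }\Omega.
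\end{equation}
The map $\z\mapsto k_\z$ is continuous from $\Omega$ to $A^{p_1}_\om\odot A^{p_2}_\nu$.
\end{lemma}

\begin{proof}
Under a complex linear change of variables, $\det\db Q$ is multiplied by the real Jacobian. We may thus assume $|\cdot|_\z\asymp|\cdot|$. Since $\sum_j\db\chi_j=0$, the fixed vector $\xi_\z$ can be subtracted from each $\xi_{a_j}$ in $\db X(\z)$, and similarly for $Y$. By Lemma~\ref{cells}(a),(d), the entries of $\db Q(\z)$ are then affine functions of at most $C$ of the random variables, with bounded coefficients. Expand the determinant into monomials. By independence, each term is a bounded multiple of a product $gh$, where
$$
g(z)=e^{\phi(\z)}\,\E\big[\mu\,e^{X(\z)\cdot w}\big],\qquad w=z-\z,
$$
$\mu$ is a monomial of degree at most $n$ in the $t_{jk}$, and $h$ is formed likewise from $\psi$ and $Y$.

Since $X(\z)\in\Xi_3(\z)$, Lemma~\ref{cells}(a) gives
$$
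\langle X(\z),w\rangle+\phi(\z)-\phi(z)\le\min\{3,\ 4|w|_\z-D(z,\z)\}.
$$
Choose $j$ with $\chi_j(\z)\gtrsim1$, and by \eqref{basis} choose $k$ with $|v_{jk}\cdot w|\gtrsim|w|_\z$. Integrating by parts $N$ times in $t_{jk}$ when $|w|_\z\ge1$, we obtain
$$
|g(z)|e^{-\phi(z)}\lesssim(1+|w|_\z)^{-N}\min\big\{1,e^{4|w|_\z-D(z,\z)}\big\}.
$$
This implies \eqref{decay}, as one sees by separating the cases $D(z,\z)\le8|w|_\z$ and $D(z,\z)>8|w|_\z$. Near a given $\z$ the same finite expansion is valid with continuous coefficients, and the factors are continuous in norm by dominated convergence.
\end{proof}

From now on $N$ is the number given by Proposition~\ref{hardy}, which we take larger than $d$, and $\Gamma^\phi=\Gamma^\phi_N$. Put $\vartheta_m=\sum_{j\le m}\chi_j$. The identity behind the next lemma is a form of the weighted formula in \cite{BA}.

\begin{lemma}\label{repro}
If $1\le q\le2$ and $F\in A^q_\eta$, then $P(\vartheta_mF)\to F$ in $A^q_\eta$.
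\end{lemma}

\begin{proof}
Using the functions $\chi_j$, choose smooth Hermitian forms $\sum h_{kl}(\z)v_k\overline v_l\asymp|v|_\z^2$ whose first derivatives are bounded in the metric $|\cdot|_\z$. Fix $z\in\Omega$, and put
$$
w=z-\z,\qquad s_k=-\sum_lh_{kl}(\z)\overline w_l,\qquad Q_\lambda=Q+\lambda s,\quad\lambda\ge0.
$$
Then $-s\cdot w\asymp|w|_\z^2$. Piola's identity $\sum_l\partial_{\overline\z_l}(\adj\db Q_\lambda)_{lk}=0$ gives
$$
\frac{\partial}{\partial\lambda}\Big(e^{Q_\lambda\cdot w}\det\db Q_\lambda\Big)=\sum_l\frac{\partial}{\partial\overline\z_l}\Big(e^{Q_\lambda\cdot w}\big((\adj\db Q_\lambda)s\big)_l\Big).
$$
The substitution $w=w'/\sqrt\lambda$ shows that $e^{Q_\lambda\cdot w}\det\db Q_\lambda$ tends to $\pi^n$ times the point mass at $z$ as $\lambda\to\infty$. Multiply the identity by $\vartheta_mF$, integrate in $\z$ and $\lambda$, and take expectations. Since $F$ is holomorphic,
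$$
\vartheta_m(z)F(z)-P(\vartheta_mF)(z)=-\pi^{-n}\int_\Omega F(\z)r_m(z,\z)\,dV(\z),
$$
where
$$
r_m(z,\z)=\int_0^\infty e^{\lambda s\cdot w}\,\E\Big[e^{Q\cdot w}\,\db\vartheta_m\cdot(\adj\db Q_\lambda)s\Big]\,d\lambda.
$$
This kernel transforms like $\det\db Q$, and it vanishes unless $\z\in Z_m=\bigcup_{j>m}U_j$. In coordinates with $|\cdot|_\z\asymp|\cdot|$, the factor $\db\vartheta_m\cdot(\adj\db Q_\lambda)s$ is a polynomial in the random variables whose coefficients are $\lesssim(1+\lambda)^{n-1}(1+|w|)^{n-1}|w|$. Integrating in $\lambda$, and using \eqref{decay} with a larger exponent, we get
$$
|r_m(z,\z)|e^{u(\z)-u(z)}\lesssim\one_{Z_m}(\z)\frac{\Gamma^\phi(z,\z)}{|E(\z)|}\big(1+|z-\z|_\z^{1-2n}\big).
$$
The part of the right hand side with $|z-\z|_\z<\frac18$ defines a bounded operator on $L^q$ by Lemma~\ref{cells}(d) and Schur's test. The remaining part does so by Proposition~\ref{hardy}. Hence
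$$
\|\vartheta_mF-P(\vartheta_mF)\|_{L^q_\eta}\lesssim\|F\one_{Z_m}\|_{L^q_\eta}\to0,
$$
and $\vartheta_mF\to F$ in $L^q_\eta$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

\noindent\emph{Proof of sufficiency}. We assume \eqref{range} and \eqref{comp}, and prove that $A^q_\eta$ equals $\mathcal W=A^{p_1}_\om\odot A^{p_2}_\nu$. This includes the case $\om=\nu$, where $\psi=(p_1/p_2)\phi$ and \eqref{comp} holds with $C_0=\max\{p_1/p_2,p_2/p_1\}$. If the sets $E(\z)$ are unbounded, then all the spaces are trivial by \eqref{mean} and \eqref{sum}. So assume that they are bounded. Note that \eqref{range} implies $q\le2$.

We first show that
\begin{equation}\label{key}
\|b_\Lambda\|_{L^{q'}}\lesssim\|\Lambda\|,\qquad\Lambda\in\mathcal W^\star.
\end{equation}
Let $\beta_j=\sup_{U_j}|b_\Lambda|$. By Lemma~\ref{split} there are $g_j$ and $h_j$ such that
\begin{equation}\label{atoms}
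|g_j|e^{-\phi}\le\Gamma^\phi(\cdot,a_j),\qquad|h_j|e^{-\psi}\le\Gamma^\psi(\cdot,a_j),\qquad\Lambda(g_jh_j)\gtrsim\beta_j|U_j|.
\end{equation}
Since $\int_\Omega\Gamma^\phi(\cdot,a_j)\,dV\lesssim|U_j|$, we have $\|g_j\|_{A^{p_1}_\om}\lesssim|U_j|^{1/p_1}$, and likewise for $h_j$. This proves \eqref{key} when $q=1$.

Let now $q>1$. For $1<p\le4$ and $c_j\ge0$,
\begin{equation}\label{square}
\int_\Omega\Big(\sum_jc_j^2\,\Gamma^\phi(z,a_j)^2\Big)^{\frac p2}dV(z)\lesssim\sum_jc_j^p|U_j|.
\end{equation}
For $p\le2$ this follows from $\ell^p\subset\ell^2$. For $2<p\le4$ the inner sum is $\lesssim S(\sum_jc_j^2\one_{U_j})(z)$, and Proposition~\ref{hardy} applies with $s=p/2$. The same estimate holds for $\psi$. Take a finitely supported sequence $c_j\ge0$ and independent random signs $\e_j$, and put
$$
g=\sum_j\e_jc_j^{q/p_1}g_j,\qquad h=\sum_j\e_jc_j^{q/p_2}h_j.
$$
By \eqref{atoms}, the inequalities of H\"older and Khinchine, and \eqref{square},
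$$
\sum_jc_j\beta_j|U_j|\lesssim\E\,\Lambda(gh)\le\|\Lambda\|\Big(\E\|g\|_{A^{p_1}_\om}^{p_1}\Big)^{\frac1{p_1}}\Big(\E\|h\|_{A^{p_2}_\nu}^{p_2}\Big)^{\frac1{p_2}}\lesssim\|\Lambda\|\Big(\sum_jc_j^q|U_j|\Big)^{\frac1q}.
$$
Duality gives $\sum_j\beta_j^{q'}|U_j|\lesssim\|\Lambda\|^{q'}$, and \eqref{key} follows.

If $f\in C_c(\Omega)$, then $Pf$ is a Bochner integral in $\mathcal W$, and
\begin{equation}\label{adjoint}
\Lambda(Pf)=\int_\Omega f\,b_\Lambda e^{-u}\,dV.
\end{equation}
By \eqref{key} and the Hahn--Banach theorem, $\|Pf\|_{\mathcal W}\lesssim\|f\|_{L^q_\eta}$. For $F\in A^q_\eta$ the sequence $P(\vartheta_mF)$ is therefore Cauchy in $\mathcal W$, and by Lemma~\ref{repro} its limit is $F$. Thus $F\in\mathcal W$ and $\|F\|_{\mathcal W}\lesssim\|F\|_{A^q_\eta}$. \hfill$\Box$

\medskip

\noindent\emph{Proof of necessity}. Since $\frac{4n}{n-1}\to4$, it suffices to prove the last assertion of the theorem. Let $n\ge2$, $q>1$, $p_1>\frac{4n}{n-1}$ and $\om(x+iy)=e^{-|y|}$. Fix
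$$
\beta(z)=\int_{\R^n}\rho(\theta)e^{-i\theta\cdot z}\,d\theta,\qquad\rho\in C_c^\infty(\{|\theta|<1\}),\qquad\beta(0)=1.
$$
Then $|\beta(z)|\lesssim(1+|x|)^{-n-1}e^{|y|}$, and there is a $c\in(0,1)$ such that $|\beta(z)|\ge\frac12$ for $|x|,|y|\le c$. For large $R$ let $G=\{z:|x|,|y|\le cR\}$. For $g$ in the unit ball of $A^p_\om$ put
$$
m_r(g)=\Big(\frac1{|G|}\int_G\big(|g|\om^{\frac1p}\big)^r\,dV\Big)^{\frac1r}.
$$
Clearly $m_p(g)\lesssim R^{-2n/p}$. We claim that
\begin{equation}\label{m2}
m_2(g)\lesssim R^{-\frac{n-1}4-\frac np},\qquad p\ge2.
\end{equation}
The sub-mean value property on unit balls gives $|g(z)|\lesssim e^{|y|/p}$ and $\|g\|_{L^p(\R^n)}\lesssim1$. Hence $g_1=g\,\beta(\cdot/R)$ has norm $\lesssim R^{n/2-n/p}$ in $L^2(\R^n)$. By the Paley--Wiener theorem its spectrum lies in $\{|\theta|\le\frac1p+\frac1R\}$. For such $\theta\ne0$ and $|y|\le R$,
$$
\theta\cdot y-\frac{|y|}p\le1-\frac{|y^\perp|^2}{2pR},
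$$
where $y^\perp$ is the component of $y$ orthogonal to $\theta$. So Plancherel's theorem in $x$ yields
$$
\int_G|g|^2\om^{\frac2p}\,dV\lesssim R^{\frac{n+1}2}\|g_1\|^2_{L^2(\R^n)},
$$
and \eqref{m2} follows. For $p=p_1$ the exponent in \eqref{m2} is smaller than $-2n/p_1$. Since $q>1$ we have $p_2'<p_1$, and H\"older's inequality gives an $\e>0$ such that $m_{p_2'}(g)\lesssim R^{-2n/p_1-\e}$. Let $\Sigma$ be the supremum of $|G|^{-1}\int_G|gh|\om^{1/q}dV$ over the unit balls of $A^{p_1}_\om$ and $A^{p_2}_\om$. Estimating this mean by $m_{p_2'}(g)m_{p_2}(h)$, or by $m_2(g)m_2(h)$, we obtain
\begin{equation}\label{sigma}
\Sigma\lesssim R^{-\frac{2n}q-\e},\qquad\text{and also}\quad\Sigma\lesssim R^{-\frac{n-1}2-\frac nq}\quad\text{if }q\ge2.
\end{equation}

Let $\{\theta_j\}$ be a maximal $R^{-1/2}$-separated subset of the unit sphere of $\R^n$. With independent random signs $\e_j$ define
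$$
F=\sum_j\e_jF_j,\qquad F_j(z)=\exp\Big(-\frac iq\Big(1-\frac2R\Big)\theta_j\cdot z\Big)\,\beta\Big(\frac z{qR}\Big).
$$
Note that $|y|-\theta_j\cdot y=\frac12|y|\,|\theta_j-y/|y||^2$. For $z\in G$, choosing $\theta_j$ nearest to $y/|y|$ gives
\begin{equation}\label{lower}
\E|F(z)|\,\om(z)^{\frac1q}\ge|F_j(z)|\,\om(z)^{\frac1q}\gtrsim1.
\end{equation}
On the other hand, for all $z$,
$$
|F_j(z)|^q\om(z)\lesssim(1+|x|/R)^{-n-1}\exp\Big(-\frac{|y|}R-\frac{|y|-\theta_j\cdot y}2\Big).
$$
By separation, $\sum_je^{-(|y|-\theta_j\cdot y)/q}\lesssim\big(1+R/(1+|y|)\big)^{(n-1)/2}$. Khinchine's inequality now yields
$$
\E\|F\|_{A^q_\om}^q\lesssim R^n\int_{\R^n}\Big(1+\frac R{1+|y|}\Big)^{\frac{q(n-1)}4}e^{-\frac{|y|}R}\,dy\lesssim
\begin{cases}R^{2n},&q<\frac{4n}{n-1},\\[2pt] R^{n+\frac{q(n-1)}4}\log R,&q\ge\frac{4n}{n-1}.\end{cases}
$$
In both cases $\Sigma\,\E\|F\|_{A^q_\om}\to0$ as $R\to\infty$, by \eqref{sigma}. If $A^q_\om=A^{p_1}_\om\odot A^{p_2}_\om$, then the norms are equivalent by the open mapping theorem, and \eqref{lower} gives $1\lesssim\Sigma\,\E\|F\|_{A^q_\om}$. This contradiction completes the proof. \hfill$\Box$

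\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}

\noindent\emph{Proof of Theorem~\ref{T2}}. That (iii) implies (i) was proved in Section~\ref{S4}, and (i) implies (ii) by the open mapping theorem. Assume (ii). The sets $E_u(\z)$ are bounded because $A^q_\eta\ne\{0\}$. Carry out the construction in the proof of Lemma~\ref{split} with $u$ in place of both $\phi$ and $\psi$, and with $\mu=1$. It gives a function $g$ such that $g(\z)=e^{u(\z)}$ and $\|g\|_{A^q_\eta}\lesssim|E_u(\z)|^{1/q}$. By (ii) and \eqref{mean},
$$
|E_\phi(\z)|^{\frac1{p_1}}|E_\psi(\z)|^{\frac1{p_2}}\lesssim|E_u(\z)|^{\frac1q}.
$$
By \eqref{sum}, both $E_\phi(\z)$ and $E_\psi(\z)$ contain $E_u(\z)$, so the three volumes are comparable. If a convex set contains a bounded symmetric convex body $B$ and a point $v$, then its volume is $\gtrsim\|v\|_B|B|$. Hence $E_\phi(\z)$ and $E_\psi(\z)$ lie in $CE_u(\z)$, and (iii) follows. \hfill$\Box$

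\medskip

\noindent\emph{Proof of Theorem~\ref{T3}}. By H\"older's inequality, \eqref{symbol} is a bounded Hankel form of norm at most $\|b\|_{L^{q'}}$. Conversely, let $\Lambda\in\mathcal W^\star$ and $F\in A^q_\eta$. Since $P(\vartheta_mF)\to F$ in $\mathcal W$, the identity \eqref{adjoint} gives $\Lambda(F)=\int_\Omega Fb_\Lambda e^{-u}\,dV$. Together with \eqref{key} this proves the theorem. \hfill$\Box$

\section{Proof of Theorem~\ref{T4}}

\noindent\emph{Proof of sufficiency}. The form \eqref{symbol} has norm at most $\|b\|_{L^\infty}$. It is also an integral of the rank one forms $(g,h)\mapsto g(\z)h(\z)$. By \eqref{mean} its trace norm is $\lesssim\int_\Omega|b(\z)||E(\z)|^{-1}dV(\z)$. Complex interpolation shows that its $S_s$ norm is dominated by the norm of $b$ in $L^s(|E|^{-1}dV)$. If $b\in C_0(\Omega)$, then restricting $b$ to compact sets approximates the form in norm by trace class forms, so it is compact. By Theorem~\ref{T3} these statements apply to $H_\Lambda$ with $b=b_\Lambda$. \hfill$\Box$

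\medskip

\noindent\emph{Proof of necessity}. Let $g_j$ and $h_j$ be as in \eqref{atoms}. Since
$$
\Big|\sum_jc_j|U_j|^{-\frac12}g_j\Big|e^{-\phi}\lesssim S\Big(\sum_j|c_j||U_j|^{-\frac12}\one_{U_j}\Big),
$$
Proposition~\ref{hardy} with $s=2$ shows that $(c_j)\mapsto\sum_jc_j|U_j|^{-1/2}g_j$ is bounded from $\ell^2$ to $A^2_\om$. The same holds for the functions $h_j$ and $A^2_\nu$. Composing $H_\Lambda$ with these two maps gives a matrix on $\ell^2$ whose diagonal entries are $\Lambda(g_jh_j)/|U_j|\gtrsim\beta_j$. The $\ell^s$ norm of the diagonal of a matrix is at most its $S_s$ norm. Therefore
$$
\int_\Omega|b_\Lambda(\z)|^s\frac{dV(\z)}{|E(\z)|}\lesssim\sum_j\beta_j^s\lesssim\|H_\Lambda\|_{S_s}^s.
$$
If $H_\Lambda$ is compact, then the diagonal tends to zero. Hence $\beta_j\to0$, that is, $b_\Lambda\in C_0(\Omega)$. \hfill$\Box$

\end{document}
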